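\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=90pt]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\qc}{\mathcal{QC}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\lt}[1]{\mathsf{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}

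\begin{document}

\title[Cocycles without quasi-conformality]{Cocycles without quasi-conformality:\\ a stable obstruction to domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear cocycle over a shift of finite type either has a dominated splitting or is a $\cC^0$-limit of cocycles with quasi-conformal orbits. We show that this dichotomy fails on open sets in finer topologies. Over every shift of finite type with positive entropy, for every $d\geq2$ and $\gamma>1$, there is an open set of $\GL(d,\R)$ cocycles with variations $O(n^{-\gamma})$ that have neither a dominated splitting nor a quasi-conformal orbit. For $d\ge3$ it contains $\SL(d,\R)$ cocycles, and all products grow uniformly exponentially. Over a suitable mixing subshift the same holds in every H\"older topology. The mechanism is a substitution that corrects the errors made by a perturbation.
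\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the global theory of dynamical systems is organized by dichotomies: a system either has some form of hyperbolicity, or can be perturbed to display a simple feature that rules it out. For linear cocycles, the weakest uniform form of hyperbolicity is a dominated splitting, and the expected alternative is ellipticity. This paper exhibits open sets of cocycles that have neither.

Let $\sigma:X\to X$ be a subshift and let $A:X\to\GL(d,\R)$ be continuous. We denote by $A_n(x)$ the iterates of the cocycle $(\sigma,A)$, so that $A_n(x)=A(\sigma^{n-1}x)\cdots A(x)$ for $n>0$. The \emph{distortion} of a matrix $M$ is $\|M\|\|M^{-1}\|$. The orbit of $x$ is \emph{quasi-conformal} if the matrices $A_n(x)$, $n\in\Z$, have bounded distortion. Let $\qc$ be the set of cocycles with such an orbit, and $\cD$ the set of cocycles with a dominated splitting. These sets are disjoint.

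By the work of Bonatti, D\'iaz and Pujals \cite{BDP}, $\qc$ is $\cC^0$-dense in $\cD^c$ over a transitive subshift of finite type (SFT). Nassiri, Rajabzadeh and Reshadat \cite{NRR} proved that, over the full shift, even the H\"older interior of $\qc$ is $\cC^0$-dense in $\cD^c$. Their statement mixes two topologies. It cannot be made purely $\cC^0$, since Bochi \cite{Bo} showed that generic continuous cocycles of dimension $d\ge3$ have no quasi-conformal orbit. One is thus led to the following version of \cite[Question 1.3]{NRR}.

\begin{question}\label{q:main}
Over a hyperbolic base, is the interior of $\qc$ dense in $\cD^c$ when both interior and density refer to a topology finer than $\cC^0$?
\end{question}

The positive results that we know concern orientation-preserving cocycles of dimension two. For finite families in $\SL(2,\R)$, see \cite{Yo,ABY}. Gourmelon \cite{Go} treats $\cC^r$ cocycles over bases with dense periodic points, along oriented two-dimensional bundles of the finest dominated splitting. He singles out $2\times2$ matrices of determinant $\pm1$ as the next case to understand.

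We give a negative answer in that case and in all higher dimensions. For $\gamma>0$, let $\cV^\gamma$ be the Banach space of matrix-valued maps for which
\[
\|A\|_\gamma:=\sup\|A\|+\sup_{n\ge1}n^\gamma\var_nA<\infty ,
\]
where $\var_nA=\sup\{\|A(x)-A(y)\|: x_i=y_i\text{ for }|i|<n\}$. These are the maps with modulus of continuity $|\log t|^{-\gamma}$ for the usual metric. The range $\gamma>1$ is the one in which variations are summable, and summability is how H\"older continuity enters the stability argument of \cite{NRR}.

\begin{theoremain}\label{thm:A}
Let $\Sigma$ be an SFT with positive entropy, and let $\gamma>1$.
\begin{enumerate}
\item[(i)] There is a non-empty $\cV^\gamma$-open set of $\GL(2,\R)$ cocycles over $\Sigma$ that is disjoint from $\cD\cup\qc$. For each of these cocycles, the return matrix of every periodic point has real eigenvalues of different moduli.
\item[(ii)] For every $d\ge3$, there is a $\cV^\gamma$-open set of $\GL(d,\R)$ cocycles over $\Sigma$ that contains an $\SL(d,\R)$ cocycle and is disjoint from $\cD\cup\qc$. For some $c>0$, each of its elements $B$ satisfies
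\[
\|B_n(x)\|\,\|B_n(x)^{-1}\|\ge c\,2^n\qquad\text{for all }x\text{ and all }n\ge0.
\]
\end{enumerate}
\end{theoremain}

So $\qc$ itself, and not only its interior, fails to be dense in $\cD^c$. In (ii), no small perturbation even has an invariant measure with all Lyapunov exponents equal. In (i), domination is stably prevented although no periodic orbit ever becomes elliptic. This is a new kind of answer to \cite[Question 1.1]{NRR}, which asks for stable obstructions to domination.

The same mechanism works in the H\"older topologies if we may choose the base.

\begin{theoremain}\label{thm:B}
There is a topologically mixing subshift $X$, which is the closure of an increasing union of mixing SFTs, with the following property. For every $d\ge2$ there is a cocycle over $X$ depending only on the zeroth position, with values in $\SL(d,\R)$ if $d\ge3$, such that for every $\alpha>0$ the conclusions of Theorem \ref{thm:A} hold on a $\cC^\alpha$-neighborhood of it.
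\end{theoremain}

Like any subshift, $X$ is a hyperbolic set inside a horseshoe. However, it is not locally maximal. We stress that Question \ref{q:main} for \emph{H\"older} cocycles over an \emph{SFT} is not settled here; see \S\ref{sec:questions}.

Individual cocycles with hyperbolic periodic data and no dominated splitting were known before; see Velozo \cite{Ve}. There are also quasi-isometric representations of free groups that are not limits of Anosov ones \cite{CLP}. Tsouvalas \cite{Ts} obtained robust examples of this kind for virtually free groups, and for free groups over non-archimedean fields. In our examples the perturbations are real and subject to no relations.

\subsection{Ideas of the proofs and organization}
We use a substitution $\varphi$ of constant length $L$. The matrix over a block $\varphi^k(a)$ stays close to a fixed matrix $\rho(a)$ when it is read in a suitable basis $C_k$, whose distortion grows exponentially in $k$. Along such blocks the growth is polynomial in the length. This is too slow for domination and too fast for quasi-conformality.

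The picture survives perturbations because $\varphi$ corrects errors (Section \ref{sec:correct}). The idea of cancelling errors along an Eulerian circuit, and of iterating the correction, comes from quantum control \cite{VK,KV,KLV}. We combine it with a cohomological rigidity argument in the style of Weil \cite{We}. The resulting hierarchy is reminiscent of G\'acs' automata \cite{Ga}.

An SFT also contains sequences in which the hierarchy stops. We arrange that a block at which it stops turns into a positive matrix, through tiny rotations spread over all its sites. These rotations must be amplified by exactly $L^\gamma$ at each level, and a perturbation changes the rate of amplification. In Section \ref{sec:renorm} we therefore build into $\varphi$ a feedback that restores the rate. Section \ref{sec:two} proves Theorem \ref{thm:A}(i), and Section \ref{sec:rest} proves the remaining statements.

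\section{Preliminaries}

\subsection{Conventions}
We use two standard consequences of a dominated splitting whose dominating bundle has dimension $i$. First, the ratio of the $i$-th and $(i+1)$-th singular values of $A_n(x)$ grows exponentially in $n$, uniformly in $x$. Second, the $i$-th and $(i+1)$-th eigenvalues at each periodic point have different moduli.

Let $G$ be the group of real $2\times2$ matrices of determinant $\pm1$, modulo sign, and let $\mathfrak g=\mathfrak{sl}(2,\R)$. Note that $\|M^{-1}\|=\|M\|$ on $G$. The group $G$ acts by M\"obius maps on the projective line, where $\infty$ and $0$ are the first and second coordinate axes. Put $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $R_\beta=\exp(\beta J)$.

Words are written in the order of matrix multiplication. Thus time runs from right to left.

\subsection{Strings and twists}
A \emph{string} is a finite sequence $\bM=(M_1,\dots,M_n)$ in $G$. With $P_j=M_1\cdots M_j$ and $P_0=I$, its \emph{product} and its \emph{Gramian} are
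\[
[\bM]=P_n,\qquad S(\bM)=\sum_{j=0}^{n-1}P_jP_j^T .
\]
Under concatenation,
\begin{equation}\label{eq:concat}
S(\bM\bM')=S(\bM)+[\bM]\,S(\bM')\,[\bM]^T .
\end{equation}
Given a \emph{frame} $C\in\SL(2,\R)$ and a \emph{scale} $\tau>0$, the \emph{normalized} product and Gramian are $C^{-1}[\bM]C$ and $\tau C^{-1}S(\bM)C^{-T}$. They also satisfy \eqref{eq:concat}. To \emph{twist} $\bM$ by $\beta$, at scale $\tau$, is to multiply each $M_j$ on the left by the rotation of angle $\tau\beta\det P_{j-1}$.

\begin{lemma}\label{lem:pert}
Let $\hat S$ be the normalized Gramian of $\bM$, and let $s=\tr\hat S$. Let $M_j'=\exp(\tau X_j)M_j$, where $X_j\in\mathfrak g$ and $\|X_j\|\le\eta\le1/s$. Then
\[
C^{-1}P_j'=(I+O(\eta s))\,C^{-1}P_j\quad\text{for all }j,
\]
and the normalized Gramian changes by $O(\eta s^2)$. If $\bM'$ is the twist of $\bM$ by $\beta$, with $|\beta|\le1/s$, then the normalized product is multiplied on the left by $I+\beta\hat SJ+O(\beta^2s^2)$. All constants are absolute.
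\end{lemma}

\begin{proof}
Put $Y_j=\tau\Ad(C^{-1}P_{j-1})X_j$. Then $C^{-1}P_j'=e^{Y_1}\cdots e^{Y_j}C^{-1}P_j$, and
\[
\sum_j\|Y_j\|\le\eta\tau\sum_j\|C^{-1}P_{j-1}\|^2\le\eta s .
\]
This gives the first two claims. We have $PJP^{-1}=(\det P)PP^TJ$ for $P\in G$, and $JC=C^{-T}J$. Hence $\sum Y_j=\beta\hat SJ$ for a twist.
\end{proof}

\section{A substitution that corrects errors}\label{sec:correct}

Consider the alphabet $\cA_0=\{\lt e,\lt r,\lt w,\lt u,\lt t,\lt s,\lt p\}$. Let $\rho:\cA_0\to G$ send $\lt e$ to the identity and the other letters to
\[
r:z\mapsto -z,\quad w:z\mapsto \tfrac1z,\quad u:z\mapsto z+1,\quad t:z\mapsto2z,\quad s:z\mapsto3z,
\]
and $p=uwuw=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Maps from letters to $G$ are extended multiplicatively to words. Let $\Gamma$ be the group generated by these elements. The words $\bar{\lt u}=\lt{rur}$, $\bar{\lt t}=\lt{wtw}$ and $\lt{wsw}$ represent $u^{-1}$, $t^{-1}$ and $s^{-1}$. So every element of $\Gamma$ is represented by a word without inverse letters.

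The subgroup $V=\{1,r,w,rw\}$ satisfies
\begin{equation}\label{eq:V}
\sum_{h\in V}\Ad h=0,\qquad \sum_{h\in V}hSh^T=2(\tr S)I\quad\text{for symmetric }S.
\end{equation}

\begin{proposition}\label{prop:correct}
For every $q$ there is a substitution $\Psi$ of constant length on $\cA_0$ with the following property. If $\rho':\cA_0\to G$ is $\delta$-close to $\rho$, with $\delta$ small, then there is $H=I+O(\delta)$ in $\SL(2,\R)$ such that
\[
H^{-1}\rho'(\Psi(a))H=\rho(a)+O(\delta^q)\qquad\text{for all }a\in\cA_0 .
\]
\end{proposition}

We identify $\mathfrak g$ with the vector fields $(a+bz+cz^2)\partial_z$, so that $\Ad$ is the push-forward. Thus $r,w,u,t$ send a polynomial $P(z)$ to $-P(-z)$, $-z^2P(1/z)$, $P(z-1)$ and $2P(z/2)$, respectively.

\begin{lemma}\label{lem:H1}
The ring $\mathcal R$ generated by $\Ad\Gamma$ consists of all matrices over $\Z[1/6]$ in the basis $1,z,z^2$. Moreover, $H^1(\Gamma,\mathcal M)=0$ for every left $\mathcal R$-module $\mathcal M$.
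\end{lemma}

\begin{proof}
Let $\pi_i$ be the coordinate projection onto $z^i$. We have $(\Ad t-1)(\Ad t-2)=\frac34\pi_2$. Multiplying by powers of $\Ad t$ and $\Ad s$ gives $\Z[1/6]\pi_2\subset\mathcal R$. Conjugating by $\Ad w$ gives $\pi_0\in\mathcal R$, and hence $\pi_1\in\mathcal R$. Each of $\pi_i\Ad(u)\pi_2$ and $\pi_2\Ad(wuw)\pi_i$ is $\pm1$ or $\pm2$ times a matrix unit. The first claim follows.

Consequently $\mathcal M$ is the module of polynomials $a+bz+cz^2$ with coefficients in some $\Z[1/6]$-module. Let $\chi:\Gamma\to\mathcal M$ satisfy $\chi(gh)=\chi(g)+g\chi(h)$. Since $2$ is invertible, we may subtract a coboundary and assume that $\chi=0$ on $V$. As $t$ and $s$ commute with $r$, we get $\chi(t)=\mu z$ and $\chi(s)=\nu z$. Write $\chi(u)=a+bz+cz^2$. The relation $tu=u^2t$ gives
\[
\mu z+2a+bz+\tfrac c2z^2=2a+b(2z-1)+c(2z^2-2z+1)+\mu(z-2),
\]
so that $c=b=\mu=0$. The relation $(urw)^3=1$ then gives $a(1+(z-1)^2+z^2)=0$, so $a=0$. Finally, $su=u^3s$ gives $3\nu=0$. Thus $\chi=0$.
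\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:correct}]
It suffices to treat $q=2$. Indeed, word maps commute with conjugation, so the $n$-th iterate of such a substitution works for $q=2^n$.

Let $F$ be the free group on $\cA_0$. For $\xi\in\mathfrak g^{\cA_0}$ put $\rho_\xi(a)=\exp(\xi_a)\rho(a)$. For $v\in F$, let $Dv\in\mathcal H:=\mathrm{Hom}(\mathfrak g^{\cA_0},\mathfrak g)$ be the derivative of $\xi\mapsto\rho_\xi(v)\rho(v)^{-1}$ at $0$. Then
\[
D(vv')=Dv+\Ad\rho(v)\,Dv' .
\]
Call $v$ \emph{null} if $\rho(v)=1$ and $Dv=0$. The null elements form a normal subgroup.

The set $\mathcal N=D(\ker\rho)$ is an additive group invariant under $\Ad\Gamma$, so it is an $\mathcal R$-submodule of $\mathcal H$. The map $D$ induces a cocycle $\Gamma\to\mathcal H/\mathcal N$, which is a coboundary by Lemma \ref{lem:H1}. Multiplying each letter by a suitable element of $\ker\rho$, we obtain $\Lambda\in\mathcal H$ and $v_a\in F$ with
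\[
\rho(v_a)=\rho(a),\qquad Dv_a=(1-\Ad\rho(a))\Lambda .
\]
By Taylor's formula, $\rho_\xi(v_a)=H\rho(a)H^{-1}+O(|\xi|^2)$ with $H=\exp(\Lambda\xi)$. It remains to turn the $v_a$, modulo null elements, into words of equal length without inverse letters.

Let $y$ be a word without inverse letters that contains every letter and satisfies $\rho(y)=1$. Take an Eulerian circuit in the directed Cayley graph of $V$ with edges labelled $\lt r$, $\lt w$ and $y$, and let $\zeta$ be the word that it spells. Each label leaves each vertex once. So by \eqref{eq:V},
\begin{equation}\label{eq:euler}
D\zeta=\sum_{h\in V}\Ad h\,(D\lt r+D\lt w+Dy)=0,
\end{equation}
and $\zeta$ is null. Rotating $\zeta$ cyclically, we see that each inverse letter can be replaced by a word of length $|\zeta|-1$ without inverse letters.

There is also a null element with exponent sum $1$. Choose $v\in\ker\rho$ with $Dv=\frac14D\lt e$, and words $\hat h$ representing the elements $h\in V$. Then $\lt e\prod_{h}\hat hv\hat h^{-1}v^{-1}$ has derivative $D\lt e-4Dv=0$.

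Use powers of this element to give all the $v_a$ the same exponent sum, and then remove the inverse letters. The resulting lengths are congruent modulo $|\zeta|$. Appending copies of $\zeta$ makes them equal.
\end{proof}

\section{Renormalization with feedback}\label{sec:renorm}

\subsection{Constants}
Fix $\gamma>1$. Choose $\kappa>0$ and then $q$ with
\[
2\kappa<\min\{1/\gamma,\,1-1/\gamma\},\qquad (q-2)\kappa\ge1,
\]
and let $\Psi$ be given by Proposition \ref{prop:correct}. For a word $v$, let $S_v$ be the Gramian of the string obtained by applying $\rho$ to the letters of $\Psi(v)$. Put $c_0=(S_{\lt t})_{11}+2(S_{\bar{\lt t}})_{11}>0$.

With $\Pi=\diag(1,0)$, let
\[
f(x)=\tr\big(uR_x\Pi(uR_x)^T\big)=(\cos x+\sin x)^2+\sin^2x>0 .
\]
The derivative of $xf(x)$ equals $1$ at $0$ and $2-\pi$ at $\pi/2$. Fix a zero $\theta\in(0,\pi/2)$ of it. Then
\begin{equation}\label{eq:feedback}
g\,f(\theta g)/f(\theta)=1+O\big((g-1)^2\big).
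\end{equation}

Let $\cA=\cA_0\cup\{\#\}$, with $\rho(\#)=1$. For each $a\in\cA$ fix a matrix $M_a^+$ with positive entries and the same determinant as $\rho(a)$. The elements $J$ and $uJu^{-1}$ generate the Lie algebra $\mathfrak g$, so their one-parameter groups generate $\mathrm{PSL}(2,\R)$. We may therefore fix $n_0$ and angles such that
\begin{equation}\label{eq:terminal}
M_a^+\rho(a)^{-1}=\prod_{i=1}^{n_0}R_{\beta_{a,i}}\,uR_{\beta'_{a,i}}u^{-1}\qquad(a\in\cA).
\end{equation}

The last parameter is a large integer $m$. Set
\[
Q=2^m,\qquad\delta=Q^{-\kappa},\qquad N=\lceil\delta^{-2}\rceil .
\]
From now on, constants in $O(\cdot)$ do not depend on $m$.

\subsection{The substitution}
Let $\zeta_\#$ be the word spelled by an Eulerian circuit in the Cayley graph of $V$ with labels $\#,\lt r,\lt w$, beginning with $\#$. It is null, by the computation \eqref{eq:euler}. Define
\[
U=\lt u\,\lt e^N\,\lt t^m\,\bar{\lt t}^m\,\lt e^N\,\bar{\lt u},\qquad
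Z=U\lt r\,U\lt w\,U\lt r\,U\lt w,\qquad
T=(\lt e^N\lt u\,\lt e^N\bar{\lt u})^{n_0},
\]
and
\begin{equation}\label{eq:phi}
\varphi(a)=\zeta_\#\;\Psi\big(\lt t\,Z\,T\,a\lt e\,\bar{\lt t}\,\lt e^{n_1}\big)\qquad(a\in\cA_0).
\end{equation}
The word $\varphi(\#)$ is given by the same formula, with $\lt{rr}$ in place of $a\lt e$. The words $\varphi(a)$ are distinct. They have the same length $L$, the same first letter and the same last letter.

Since $m+N=o(Q^{1/\gamma})$, we can choose $n_1\ge1$ so that $L$ is within $O(1)$ of $(2c_0f(\theta)Q)^{1/\gamma}$. For large $m$ we then have
\begin{equation}\label{eq:sizes}
L^\gamma=2c_0f(\theta)Q\,(1+O(\delta)),\qquad m+N\le L\le\delta^2Q,\qquad Q\delta^q\le\delta^2 .
\end{equation}

Each displayed factor $\lt e^N$ of $U$ or $T$ will be called a \emph{dial}, and is assigned an angle. The two dials of $U$ have angles $\theta$ and $-\theta$, in this order. The dials of $T$ have angle $0$ in the \emph{ordinary} setting. In the \emph{terminal} setting they have the angles $\beta_{a,i},\beta'_{a,i}$ of \eqref{eq:terminal}.

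Let $\bM=(\bM_a)_{a\in\cA}$ be a family of strings, and let $\tau$ be a scale. We define a string $(\varphi\bM)_a$ as follows. Replace each letter $b$ of $\varphi(a)$ by $\bM_b$. Then, in each dial of angle $\beta$, twist the string of the first letter of each of the $N$ copies of $\Psi(\lt e)$ by $\beta/N$. Here we use the ordinary setting. The terminal setting defines $(\varphi^+\bM)_a$.

\begin{definition}
A family $\bM$ is \emph{$\eta$-calibrated} for a frame $C$ and a scale $\tau$ if there is a number $g$ with $|g-1|\le\sqrt\eta$ such that, for all $a\in\cA$, the normalized product of $\bM_a$ is $\eta$-close to $\rho(a)$ and its normalized Gramian is $\eta$-close to $gI$.
\end{definition}

\begin{proposition}[Key proposition]\label{prop:key}
Let $m$ be large, and let $\bM$ be $\delta$-calibrated for $(C,\tau)$. There is $H=I+O(\delta)$ in $\SL(2,\R)$ such that, for the frame $CHt$ and the scale $\tau L^{-\gamma}$,
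\begin{enumerate}
\item[(i)] $\varphi\bM$ is $O(\delta^2)$-calibrated;
\item[(ii)] $(\varphi^+\bM)_a$ has normalized product $M_a^++O(\sqrt\delta)$ and normalized Gramian $O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:correct} to the normalized products of $\bM$ to obtain $H$. Until Step 5, products and Gramians are normalized by $(CH,\tau)$. When we speak of a factor of the argument of $\Psi$ in \eqref{eq:phi}, we mean the corresponding string. Before twisting, each letter $b$ of this argument has
\begin{equation}\label{eq:letters}
\text{product }\rho(b)+O(\delta^q),\qquad\text{Gramian }gS_b+O(\delta).
\end{equation}

\emph{Step 1: dials.} Let $\hat S=gI+O(\delta)$ be the Gramian of $\bM_b$, where $b$ is the first letter of $\Psi(\lt e)$. By Lemma \ref{lem:pert}, each of the $N$ factors of a dial of angle $\beta$ has product
\[
I+\tfrac\beta N\hat SJ+O(N^{-2}+\delta^q)
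\]
and Gramian $O(1)$. So the dial has product $\exp(\beta\hat SJ)+O(\delta^2)$ and Gramian $O(N)$. Note that $\hat S$ is the same for all dials, and that $\exp(\beta\hat SJ)=R_{\beta g}+O(\delta)$.

\emph{Step 2: the factor $\lt t^m\bar{\lt t}^m$.} The string of the $\rho$-values of its $4m$ letters has Gramian $O(Q)$ in the standard frame at scale $1$. By \eqref{eq:letters} and Lemma \ref{lem:pert}, the actual partial products are the exact ones multiplied on the left by $I+O(Q\delta^q)=I+O(\delta^2)$. In particular the product is $I+O(\delta^2)$. Since $t=\diag(\sqrt2,1/\sqrt2)$, the Gramian is
\[
g\Big(\sum_{i=0}^{m-1}t^iS_{\lt t}t^i+\sum_{i=1}^{m}t^iS_{\bar{\lt t}}t^i\Big)+O(\delta Q)=c_0Qg\,\Pi+O(\delta Q).
\]

\emph{Step 3: the factor $U$.} Its two dials are inverse to each other up to $O(\delta^2)$. So $U$ has product $I+O(\delta^2)$. By \eqref{eq:concat}, its Gramian $\hat S_U$ satisfies
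\[
\tr\hat S_U=c_0Q\,g f(\theta g)+O(\delta Q).
\]

\emph{Step 4: the factor $Z$.} Its product is $I+O(\delta^2)$. The four copies of $U$ are the same string, and the products to their left are the four elements of $V$, up to $O(\delta^2)$. By \eqref{eq:V}, the Gramian of $Z$ is $2(\tr\hat S_U)I+O(\delta^2Q)$.

\emph{Step 5: the whole word.} Since $\zeta_\#$ is null, its product is $I+O(\delta^2)$. The same holds for $\lt e^{n_1}$, because $L\delta^q\le\delta^2$, and for $T$ in the ordinary setting. Hence $(\varphi\bM)_a$ has product $t\rho(a)t^{-1}+O(\delta^2)$. The factors other than $Z$ contribute $O(L)=O(\delta^2Q)$ to its Gramian.

Now pass to the frame $CHt$ and the scale $\tau L^{-\gamma}$. The product becomes $\rho(a)+O(\delta^2)$. The Gramian becomes $g'I+O(\delta^2)$, where by \eqref{eq:sizes} and \eqref{eq:feedback}
\[
g':=2L^{-\gamma}\tr\hat S_U=\frac{g f(\theta g)}{f(\theta)}+O(\delta)=1+O(\delta).
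\]
This proves (i). In the terminal setting only $T$ changes. By Step 1 and \eqref{eq:terminal}, its product is $M_a^+\rho(a)^{-1}+O(\sqrt\delta)$ and its Gramian is $O(N)$. This proves (ii).
\end{proof}

\section{Stable absence of domination and quasi-conformality}\label{sec:two}

In this section we prove Theorem \ref{thm:A}(i). We fix $m$ large. The letter $K$ denotes constants that may depend on $m$ and $\Sigma$, but not on the level $k$ or on the perturbation.

\subsection{Blocks}
Conjugacies between subshifts preserve $\cV^\gamma$ and its topology. So we may assume that $\Sigma$ is the edge shift of a graph. As the entropy is positive, some vertex has two distinct first-return loops $\omega_0,\omega_1$. For a fixed large $j$, code the letters of $\cA$ by distinct paths
\[
\omega_0^3\,\omega_1\,y\,\omega_1,\qquad y\in\{\omega_0\omega_1,\omega_1\omega_0\}^j .
\]
These paths have a common length $\ell$ and can be concatenated freely. Two different occurrences of them never overlap, since each ends with $\omega_1$ and contains $\omega_0^3$ only at its beginning.

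A \emph{$k$-block} of $x\in\Sigma$, of type $a$, is an interval of $\ell L^k$ sites on which $x$ spells the code of $\varphi^k(a)$.

\begin{lemma}\label{lem:blocks}
Distinct $k$-blocks of a sequence are disjoint.
\end{lemma}

\begin{proof}
By induction, two overlapping $(k+1)$-blocks are aligned along their constituent $k$-blocks. As $\varphi^k$ is injective on letters, they give an overlap of two words $\varphi(a)$, $\varphi(b)$ with a non-zero offset. The letter $\#$ occurs in these words only within the prefix $\zeta_\#$, which begins with $\#$. So the offset is less than $|\zeta_\#|$. The last $\#$ of one word then lies inside the other word and beyond its last $\#$, which is absurd.
\end{proof}

It follows that any two blocks are nested or disjoint. For $k\ge1$, call a $k$-block \emph{good} if it is adjacent to a $k$-block on each side. The constituents of a good $(k+1)$-block, $k\geq1$, are good. All words $\varphi(a)$ have the same first and last letters. Hence
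\begin{equation}\label{eq:collar}
\text{all good $k$-blocks have the same $\ell L^{k-1}$ symbols on each side.}
\end{equation}

A good block is \emph{maximal} if it is not contained in a larger good block. A site is \emph{free} if it lies in no good block. A \emph{tile} is a maximal good block or a free site. If the good blocks of $x$ have bounded level, then the tiles partition $\Z$. By Lemma \ref{lem:blocks}, this is the case when $x$ is periodic.

\subsection{The cocycle}
Put $\tau_k=\ell^{-1}L^{-\gamma k}$. We attach a matrix to each site of $x$, and let $A(x)$ be the one at site $0$. We fix a matrix representing each $\rho(a)$.
\begin{itemize}
\item A free site carries $p$.
\item A $0$-block of type $a$ inside a good block initially carries the string $(I,\dots,I,\rho(a))$ of length $\ell$.
\item For every $k\ge0$, each good $(k+1)$-block twists its constituent $k$-blocks at scale $\tau_k$, as in Section \ref{sec:renorm}. It uses the terminal setting if it is maximal, and the ordinary setting otherwise.
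\end{itemize}
Twists commute, and their signs depend only on determinants. The angle contributed to $A(x)$ by $(k+1)$-blocks is $O(\tau_k)$, and it depends only on the $x_i$ with $|i|\le2\ell L^{k+2}$. So the sum of the angles converges, and
\[
\var_nA\le K\sum_{k:\ 2\ell L^{k+2}\ge n}\tau_k\le Kn^{-\gamma}.
\]
Thus $A\in\cV^\gamma$.

\begin{proposition}\label{prop:two}
Every $\GL(2,\R)$ cocycle $B$ that is $\cV^\gamma$-close enough to $A$ has the following properties.
\begin{enumerate}
\item[(a)] There is a projective interval $\cI$, obtained from $(0,\infty)$ by moving the endpoints by angles less than $1/10$, such that the product of $B$ over any tile maps $\cI$ onto a subinterval of uniformly bounded diameter in the Hilbert metric of $\cI$.
\item[(b)] The product of $B$ over a non-maximal good $k$-block of type $\lt w$ has distortion between $K^{-1}2^k$ and $K\,6^k$.
\end{enumerate}
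\end{proposition}

\begin{proof}
Both properties ignore scalar factors, and $\cV^\gamma$ is a Banach algebra up to equivalence of norms. So we may assume that $B=EA$, with $\det E=1$ and $\|E-I\|_\gamma\le\epsilon$.

For each $k$ and $a$, choose a point of $\Sigma$ with a $k$-block of type $a$, which is good if $k\ge1$. On this block take the initial matrices, and apply the twists due to blocks of level at most $k$, in the ordinary setting. Then multiply each entry on the left by the value of $E$ at its site. Call the resulting string $\bB_{k,a}$, and put $\bB_k=(\bB_{k,a})_a$.

By \eqref{eq:collar}, the values of $E$ at corresponding sites of two good $k$-blocks of the same type differ by at most $K\epsilon\tau_k$. This is also true, trivially, for $0$-blocks. Moreover, a value of $E$ commutes with a rotation of angle $O(\tau_k)$ up to $K\epsilon\tau_k$. Therefore, entry by entry and with twists at scale $\tau_k$:
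\begin{enumerate}
\item $\bB_{k+1,a}$ is $K\epsilon\tau_k$-close to $(\varphi\bB_k)_a$;
\item the string of $B$ over a maximal good $(k+1)$-block of type $a$ is $K\epsilon\tau_k$-close to $(\varphi^+\bB_k)_a$;
\item the string of $B$ over a non-maximal good $k$-block of type $a$ is $(K\epsilon+O(\delta^2))\tau_k$-close to $\bB_{k,a}$.
\end{enumerate}
In (3), the term $O(\delta^2)\tau_k$ bounds the angles $\sum_{j\ge k}O(\tau_j/N)$ due to larger blocks.

The family $\bB_0$ is $\delta$-calibrated for $(I,\tau_0)$ if $\epsilon$ is small. Suppose that $\bB_k$ is $\delta$-calibrated for $(C_k,\tau_k)$. Proposition \ref{prop:key} gives a frame
\[
C_{k+1}=C_kH_kt,\qquad H_k=I+O(\delta).
\]
By (1) and Lemma \ref{lem:pert}, $\bB_{k+1}$ is $(O(\delta^2)+K\epsilon)$-calibrated for $(C_{k+1},\tau_{k+1})$. So, for $\epsilon$ small independently of $k$, the induction continues for all $k$. In the same way, (2) and (3) show that the product of $B$ over a good $k$-block of type $a$ is
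\begin{equation}\label{eq:products}
\begin{cases}
C_k\big(M_a^++O(\sqrt\delta)\big)C_k^{-1}&\text{if the block is maximal,}\\[2pt]
C_k\big(\rho(a)+O(\delta)\big)C_k^{-1}&\text{otherwise.}
\end{cases}
\end{equation}

Each $H_kt$ is close to $t$. So it contracts a small neighborhood of $\infty$ into itself, and its inverse contracts a small neighborhood of $0$ into itself. Hence $z_*=\lim C_k(\infty)$ exists. Moreover, for all $k$, the points $C_k^{-1}(z_*)$ and $C_k^{-1}(0)$ are $O(\delta)$-close to $\infty$ and $0$.

Let $\cI$ be the interval with endpoints $0$ and $z_*$ that contains $1$. As $C_k$ preserves orientation, $C_k^{-1}\cI$ is $O(\delta)$-close to $(0,\infty)$ for every $k$. Matrices close to $M_a^+$ or to $p$ map a fixed neighborhood of $[0,\infty]$ into a fixed compact subinterval of $(0,\infty)$. Together with \eqref{eq:products}, this proves (a).

For (b), the upper bound follows from $\|C_k\|\le(3/2)^k$. For the lower bound, follow a unit vector on the second axis. The matrix $C_k^{-1}$ expands it by at least $(5/4)^k$ and keeps its direction near $0$. Then $w+O(\delta)$ moves the direction near $\infty$, where $C_k$ expands by at least $(5/4)^k$. The distortion is the square of the norm, and $(5/4)^4>2$.
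\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Let $B$ be as in Proposition \ref{prop:two}. Blocks as in (b) exist for all $k$. Their length is $\ell L^k$ and their distortion is at most $K6^k$. Hence $B\notin\cD$.

Let $x\in\Sigma$. If its orbit were quasi-conformal, the products over all intervals of sites would have bounded distortion. Suppose first that $x$ has good blocks of arbitrarily high level. Every good $(k+1)$-block contains a good $k$-block of type $\lt w$, so (b) gives unbounded distortion.

Otherwise, the tiles partition $\Z$. By (a) and Birkhoff's contraction theorem, each tile contracts the Hilbert metric of $\cI$ by a uniform factor. The image of $\cI$ under $n$ consecutive tiles therefore has length tending to $0$, and again the distortion is unbounded. Hence $B\notin\qc$.

If $x$ is periodic, then so is its tiling. The return matrix, taken from the beginning of a tile, maps the closure of $\cI$ into $\cI$. By the Perron--Frobenius theorem its eigenvalues are real and have different moduli.
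\end{proof}

\section{Higher dimensions and H\"older topologies}\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:A}(ii)}\label{sec:higher}
Write $\R^d=\R^2\oplus\R^{d-2}$. For a large $\lambda$, consider the $\SL(d,\R)$ cocycle
\[
\tilde A=\lambda A\oplus\lambda^{-2/(d-2)}\Delta,\qquad\Delta=\diag(\det A,1,\dots,1).
\]
Let $\tilde B$ be $\cV^\gamma$-close to $\tilde A$, with blocks $\tilde B_{ij}$. The graphs of linear maps $W(x):\R^2\to\R^{d-2}$ form a $\tilde B$-invariant bundle if
\[
W=\big((\tilde B_{21}+\tilde B_{22}W)(\tilde B_{11}+\tilde B_{12}W)^{-1}\big)\circ\sigma^{-1}.
\]
The right side is a smooth function of $(\tilde B,W)$ in $\cV^\gamma$. At $(\tilde A,0)$ it vanishes, and its derivative in $W$ has norm less than $1$ if $\lambda$ is large. By the implicit function theorem there is a solution $W$ that is small in $\cV^\gamma$.

In the coordinate $\R^2$, the restriction of $\tilde B$ to this bundle $E^c$ is $B^c=\tilde B_{11}+\tilde B_{12}W$. It is $\cV^\gamma$-close to $\lambda A$, so it satisfies (a) and (b) of Proposition \ref{prop:two}. There is also an invariant complement $E^s$, uniformly close to $\R^{d-2}$. For large $\lambda$, the cocycle $\tilde B$ expands all vectors of $E^c$ by at least $4$ and contracts $E^s$.

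We now destroy this splitting. Let $v_0=(1,1,0,\dots,0)/\sqrt2$. Choose $F_1',F_2'\in\SL(v_0^\perp)$, each a direct sum of scaled irrational rotations and positive scalars, with different moduli on different summands. Order eigenvalues by decreasing modulus. We place the non-real pairs of $F_1'$ at the positions $(1,2),(3,4),\dots$, and those of $F_2'$ at $(2,3),(4,5),\dots$. For a large $\mu$, let
\[
F_i=\mu\oplus\mu^{-1/(d-1)}F_i'\quad\text{on }\R v_0\oplus v_0^\perp .
\]
Any matrix close to $F_i$ has the following property.
\begin{itemize}
\item[$(*)$] A vector $v$ with $|\langle v,v_0\rangle|\ge|v|/4$ is expanded by at least $16$, and its image makes an angle less than $1/100$ with $\R v_0$.
\end{itemize}

The periodic orbits that spell $\lt r^\infty$ and $\lt w^\infty$ contain no $1$-block. So they have disjoint clopen neighborhoods $O_1,O_2$ on which site $0$ is free. Let $\hat A$ equal $F_i$ on $O_i$ and $\tilde A$ elsewhere. Call a site $j$ of $x$ \emph{special} if $\sigma^jx\in O_1\cup O_2$.

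Let $B$ be $\cV^\gamma$-close to $\hat A$. Define $\tilde B$ to be $\tilde A$ on $O_1\cup O_2$ and $B$ elsewhere. It is $\cV^\gamma$-close to $\tilde A$, so the discussion above applies to it.

\emph{No domination.} For each $2\le i\le d-1$, one of the two periodic orbits has non-real conjugate eigenvalues at the positions $(i,i+1)$. This excludes a dominating bundle of dimension $i$. Good blocks contain no special site, so $B=\tilde B$ on them. Over the blocks in (b), the ratio of the first two singular values is thus at most $K6^k$. This excludes $i=1$.

\emph{Exponential growth.} Let $v$ make an angle less than $1/100$ with $\R v_0$. Let $P$ be the product over the next $n\ge0$ sites, and assume that none of them is special. Split $v=v^c+v^s$ along $E^c\oplus E^s$. Then $|v^s|\le|v|/50$, and so $|Pv|\ge4^n|v|/2$.

Suppose in addition that these $n$ sites lie between two special sites. Then they form a union of tiles. The $\R^2$-component of $v^c$ has its direction in $\cI$, so by (a) the same is true of $Pv^c$. It follows that $|\langle Pv^c,v_0\rangle|\ge|Pv^c|/2$, and hence $|\langle Pv,v_0\rangle|\ge|Pv|/4$. Thus $(*)$ applies at the next special site, and the argument can be repeated.

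Given $x$ and $n$, start with a vector of $E^c(x)$ that arrives at the first special site with $\R^2$-component parallel to $v_0$. If there is no special site, take any non-zero vector of $E^c(x)$. The estimates above give $\|B_n(x)\|\ge4^n/2$. Since $|\det B|\le2$, we also have $\|B_n(x)^{-1}\|\ge2^{-n}$. This gives the stated bound, and in particular $B\notin\qc$.\qed

\subsection{Proof of Theorem \ref{thm:B}}
We use the substitution $\varphi$ constructed for $\gamma=2$, now without any twist. The alphabet is $\cA\cup\{\lt p_1,\lt p_2\}$, where $\rho(\lt p_i)=p$, and $k$-blocks are occurrences of the words $\varphi^k(a)$. The \emph{pieces} of level $0$ are $\lt p_1$ and $\lt p_2$. The piece of level $k\ge1$ is $\varphi^k(\lt p)$.

Let $X_n$ consist of the bi-infinite concatenations of pieces of level at most $n$ in which the levels of adjacent pieces differ by at most $1$. A $k$-block begins with $\varphi^j(\#)$ for every $j<k$, and none of these words is a piece. So, by Lemma \ref{lem:blocks}, every block lies inside a piece. The decomposition into pieces can therefore be read locally, and $X_n$ is an SFT. It is transitive and has a fixed point, so it is mixing.

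Let $X$ be the closure of $\bigcup X_n$, which is also mixing. A point of $X$ either belongs to some $X_n$ or contains blocks of every level. Periodic points are of the first kind.

Let $A(x)=\rho(x_0)$, and let $B=EA$ with $\det E=1$ and $\|E-I\|_{\cC^\alpha}\le\epsilon$. We repeat the proof of Proposition \ref{prop:two}, with $\bB_{k,a}$ the string of $B$ over a chosen $k$-block of type $a$ in $X$.

For $k\ge2$, all $k$-blocks in $X$ have the same $L^{k-2}$ symbols on each side. So, for all $k$, the strings of $B$ over two $k$-blocks of the same type differ entrywise by at most $K\epsilon2^{-\alpha L^{k-2}}$. Here $K$ may also depend on $\alpha$.

Without twists, the estimates for products in Proposition \ref{prop:key} use only the hypothesis on products. Also, by \eqref{eq:concat}, the largest trace of the Gramians at scale $1$ grows by at most a constant factor $K_1$ when we pass from level $k$ in the frame $C_k$ to level $k+1$ in the frame $C_{k+1}$. By Lemma \ref{lem:pert}, the additional relative error made at step $k$, in products and in Gramians, is at most
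\[
K\epsilon\,(2K_1)^{k+1}\,2^{-\alpha L^{k-2}} .
\]
For small $\epsilon$ this is less than $\delta^2$ for all $k$, so the induction goes through.

We conclude that the product of $B$ over any $k$-block of type $a$ is $C_k(\rho(a)+O(\delta))C_k^{-1}$. Since $p$ has positive entries, (a) holds with pieces as tiles, and (b) holds for all $k$-blocks of type $\lt w$. The proof of Theorem \ref{thm:A}(i) now gives the case $d=2$.

For $d\ge3$ we may assume that $\alpha\le1$, since the $\cC^\alpha$ topologies become finer as $\alpha$ grows. Apply \S\ref{sec:higher} in the Banach algebra $\cC^\alpha$, with $O_i=\{x_0=\lt p_i\}$. One value of $\lambda$ serves for all $\alpha\le1$. The sites between two special sites form a union of pieces, as the argument requires. The resulting cocycle $\hat A$ depends only on $x_0$.\qed

\section{Further comments and questions}\label{sec:questions}

\subsection{H\"older cocycles over shifts of finite type}
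In Section \ref{sec:two}, a $k$-block has to look a distance of order $L^k$ to learn whether it is maximal. Its Gramian is exponential in $k$, and so polynomial in that distance. This is why the construction gives every polynomial modulus with $\gamma>1$, but not an exponential one.

\begin{question}
Is $\cD\cup\qc$ dense, in the $\cC^\alpha$ topology, among $\alpha$-H\"older cocycles over the full shift?
\end{question}

By Theorems \ref{thm:A} and \ref{thm:B}, a positive answer cannot rest on summable variation alone, nor on the abundance of horseshoes in the base alone.

\subsection{Iterated function systems}
Theorem \ref{thm:B} gives an open set of finite families in $\SL(d,\R)$, $d\geq3$, whose products along $X$ grow uniformly exponentially without being dominated. So the analogue over $X$ of the second part of \cite[Question 8.1]{NRR} has a negative answer. We do not know whether such an open set exists when all products are allowed.

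\end{document}
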